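\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\allowdisplaybreaks
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ic}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dK}{\operatorname{d}_{\operatorname{K}}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\noindent}

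\title[Second-order Poincar\'e inequalities in all Wasserstein distances]{Multiscale second-order Poincar\'e inequalities\\in all Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a random field on $\R^d$ built from independent variables by a map of random range. Duerinckx and Gloria bounded the $1$-Wasserstein and Kolmogorov distances between a nonlinear function $Z(A)$ and a Gaussian by weighted derivatives of $Z$ with respect to $A$. We prove such an inequality in the $p$-Wasserstein distance for every $1\le p<\infty$. The bound is a single Lyapunov ratio of order $p+2$, with a constant that grows linearly in $p$. Both the order and the growth are optimal. The underlying result extends the theorem of Rio and Bobkov from sums to arbitrary functions of independent variables. We also remove the reinforced action radius from the theorem of Duerinckx and Gloria, and show that the first term of their bound alone controls the $2$-Wasserstein and Kolmogorov distances. Applications include sharp rates for Poisson inclusions with heavy-tailed radii and rates for the jamming number of random sequential adsorption.
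\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z(A)$ be a function of a random field $A$ on $\R^d$. A second-order Poincar\'e inequality, in the sense of Chatterjee~\cite{Ch08,Ch09}, estimates the distance from $Z(A)$ to a Gaussian by the first two derivatives of $Z$. Many fields of interest, such as Poisson inclusions, Voronoi tessellations and random parking, are obtained from independent variables by a map of random and unbounded range. For these, Duerinckx and Gloria~\cite[Theorem~2.4]{DG} proved a multiscale inequality, in which derivatives on all scales are weighted by the law of an action radius. It concerns the distance $W_1$ and the Kolmogorov distance. It has four terms and requires moments of order at least four (five terms and order six for the Kolmogorov distance). It also relies on a reinforced action radius, defined by a supremum over all partial resamplings of the underlying variables.

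\medskip
The benchmark for such inequalities is the case of a normalized sum of independent centered variables $\xi_i$. Rio~\cite{Rio} for $p\le2$, and Bobkov~\cite{Bob} for all $p\ge1$, proved that
\[
W_p\Big(\sum_i\xi_i,\Nc\Big)\le C_p\Big(\sum_i\|\xi_i\|_{p+2}^{p+2}\Big)^{1/p}.
\]
We show that this holds for every centered function $Z$ of independent variables with unit variance, once $\|\xi_i\|_{p+2}$ is replaced by a row sum of the matrix of second differences:
\begin{equation}\label{eq:intro}
W_p(Z,\Nc)\le C_p\bigg(\sum_i\Big(\sum_j\|\Delta_i\Delta_jZ\|_{p+2}\Big)^{p+2}\bigg)^{1/p}.
\end{equation}
Here $\Delta_i$ is the change caused by resampling the $i$th variable, $\Delta_i\Delta_i=\Delta_i$, and $C_p\le Cp$ for $p\ge2$. There is no other hypothesis. In Section~\ref{sec:main} we state this result for a range of moments and derive its multiscale form, which needs only the ordinary action radius.

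\medskip
Second-order inequalities on product and Poisson spaces~\cite{Ch08,LRP,LPS} have been sharpened since~\cite{DG}. Shao and Zhang~\cite{SZ,SZ2} and Trauthwein and Yukich~\cite{TY} obtained shorter Kolmogorov bounds under fourth moments. Trauthwein~\cite{Tr} treated Poisson functionals with $2+\e$ moments, at slower rates. These works concern $W_1$ and the Kolmogorov distance. Bounds in $W_p$ with $p>1$ are known in terms of Stein kernels~\cite{LNP} and exchangeable pairs~\cite{Bon,FK}, and for sums of locally dependent, mixing or Markovian terms~\cite{LA,ZX}. In particular, Fang and Koike~\cite{FK} obtained linear growth in $p\le n^{1/3}$ for sums of $n$ independent subexponential variables. We know of no earlier bound of the form~\eqref{eq:intro} for general nonlinear functions with $p>1$.

\medskip
The difficulty is that the Stein factor of $Z$ is quadratic in the differences, so that its $L^p$ norm involves moments of order $2p$. With $p+2$ moments and $p>2$, that norm may be infinite. The proof, given in Appendix~\ref{app}, gets around this in two stages.
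\begin{itemize}
\item \emph{Splitting the Stein factor.} We bound its fluctuation by two pieces, which have different sizes and lie in $L^{p+2}$ and $L^{(p+2)/2}$ respectively. The tools are the moment inequalities of~\cite{BBLM}, a martingale decomposition, and a discrete inequality of Gagliardo--Nirenberg type.
\item \emph{Two estimates for one coupling.} Small displacements of the monotone coupling are handled by the interpolation of Otto and Villani~\cite{OV}, in the way developed in~\cite{LNP,Bon,FK}. Large displacements are bounded by the square root of the error in the Stein factor, by adapting an idea from Chatterjee's work on strong embeddings~\cite{Ch12}.
\end{itemize}

\medskip
In Section~\ref{sec:appl} we return to two examples of~\cite{DG}. For Poisson inclusions whose radii have tail $r^{-\alpha}$, the rate $L^{-d/2}$ in $W_p$ holds above the threshold $\alpha=(p+2)d$, and we identify the exponent below it. For the jamming number we obtain the rate $L^{-d/2}$ in every $W_p$.

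\bigskip
\noindent{\bf Notation.}
\begin{itemize}
\item $C$ is a constant that may change from line to line, and $\lesssim$, $\gtrsim$, $\simeq$ denote inequalities up to such constants. They are universal unless a subscript says otherwise, except in Section~\ref{sec:appl}, where they may depend on the model.
\item $Q_r(x):=x+r[-\frac12,\frac12)^d$, $Q(x):=Q_1(x)$, and $B_r(x)$ is the ball of radius $r$. The center is omitted when it is $0$.
\item $\|\cdot\|_s$ is the $L^s$ norm of a random variable, $|\cdot|_s$ is the $\ell^s$ norm of a sequence, and $s'$ is the exponent conjugate to $s$.
\item $\Nc$ is a standard normal variable independent of everything else, with distribution function $\Phi$.
\item $W_p(Y,Y')$ is the infimum of $\|Y-Y'\|_p$ over all couplings, and $\dK$ is the Kolmogorov distance.
\item If $0<\sigma^2:=\Var Z<\infty$, we set $\hat Z:=\sigma^{-1}(Z-\E Z)$.
\end{itemize}

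\section{Multiscale inequalities in all Wasserstein distances}\label{sec:main}

\subsection{Action radii and discrete derivatives}
Let $X=(X_z)_{z\in I}$ be a countable family of independent variables in a standard Borel space, and let $X'$ be an independent copy. We write $X^z$ and $X^{z,z'}$ for $X$ with the indicated coordinates taken from $X'$, and we set
\[
\Delta_zZ:=Z(X)-Z(X^z),\qquad \Delta_z\Delta_{z'}Z:=Z(X)-Z(X^z)-Z(X^{z'})+Z(X^{z,z'}).
\]
In particular $\Delta_z\Delta_z=\Delta_z$. The map $s_z$ that exchanges $X_z$ and $X'_z$ preserves the law of $(X,X')$.

Now take $I=\Z^d\times\Z^l$, write $z=(x,t)$, and let $A=A(X)$ be a random field on $\R^d$. We do not assume stationarity. The following notion is the one used for first-order inequalities in~\cite{DG2}.

\begin{defin}
An \emph{action radius} at $z=(x,t)$ is a finite nonnegative $\sigma(X,X')$-measurable variable $\rho_z$ such that almost surely $A(X^z)=A(X)$ outside $Q(x)+B_{\rho_z}$. A family $(\rho_z)$ is \emph{local} if each $\rho_z$ is a function of $(X_z,X_z')$.
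\end{defin}

For an integer $\ell\ge1$, let $e_{\ell,z}$ be the indicator of the event that $A(X^z)=A(X)$ outside $Q_{2\ell+1}(x)$. The discrete derivatives of~\cite{DG} are
\[
\partial_{\ell,z}Z:=e_{\ell,z}\Delta_zZ,\qquad
\partial_{\ell,z}\partial_{\ell',z'}Z:=e_{\ell,z}\,(e_{\ell,z}\circ s_{z'})\,e_{\ell',z'}\,(e_{\ell',z'}\circ s_z)\,\Delta_z\Delta_{z'}Z.
\]
Note that $\partial_{\ell,z}\partial_{\ell,z}=\partial_{\ell,z}$. The one-site weight is
\[
\pi_z(\ell):=\p\big[\ell-1\le\rho_z<\ell,\ X_z\ne X_z'\big].
\]
For two or three sites, we set $\pi_{z_1,\dots,z_k}(\ell_1,\dots,\ell_k):=0$ unless equal sites carry equal scales. If they do, we define it as the minimum of the numbers $\pi_{z_a}(\ell_a)$. When the radii are local, we use instead the product of these numbers over the distinct sites. Finally, $\sum^*$ denotes a sum over the triples $(z,z',z'')$ such that $z=z'=z''$ or $z\notin\{z',z''\}$.

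\subsection{Main results}
\begin{theor}\label{th:main}
Assume that $A$ has an action radius at every site, and let $Z=Z(A)$ have variance $\sigma^2\in(0,\infty)$.
\begin{enumerate}[(i)]
\item Let $2<q<\infty$ and define
\[
H_q(z,z'):=\inf_{0<\lambda\le1}\bigg(\sum_{\ell,\ell'\ge1}\pi_{z,z'}(\ell,\ell')^\lambda\,\big\|\partial_{\ell,z}\partial_{\ell',z'}Z\big\|_{\frac q{1-\lambda}}^q\bigg)^{1/q}.
\]
Then, for all $p$ with $\max\{1,q-2\}\le p\le q$,
\[
W_p(\hat Z,\Nc)\le C_q\bigg(\sigma^{-q}\sum_z\Big(\sum_{z'}H_q(z,z')\Big)^q\bigg)^{1/p}.
\]
The constant $C_q$ depends only on $q$, and $C_q\le Cq$ for $q\ge4$.
\item With all norms taken in $L^{4/(1-\lambda)}$,
\begin{multline*}
W_2(\hat Z,\Nc)+\dK(\hat Z,\Nc)\lesssim\sigma^{-2}\bigg(\sideset{}{^*}\sum_{z,z',z''}\ \inf_{0<\lambda\le1}\sum_{\ell,\ell',\ell''\ge1}\pi_{z,z',z''}(\ell,\ell',\ell'')^\lambda\\
\times\|\partial_{\ell,z}\partial_{\ell',z'}Z\|\,\|\partial_{\ell,z}\partial_{\ell'',z''}Z\|\,\|\partial_{\ell',z'}Z\|\,\|\partial_{\ell'',z''}Z\|\bigg)^{1/2}.
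\end{multline*}
\end{enumerate}
\end{theor}

\begin{rem}
Item~(i) is the main result. Item~(ii) contains all of~\cite[Theorem~2.4]{DG}. Indeed, the reinforced radius $\tilde\rho_z$ used there is one particular action radius, and a minimum is at most a geometric mean. Hence the right-hand side of~(ii) is at most the first term of their bound. For local radii it is at most the sum of the first three terms of their improved bound. None of their terms in $\sigma^{-3}$ is needed.
\end{rem}

Theorem~\ref{th:main} follows from a statement about product structures. Consider four copies of $(X,X')$ on a common probability space, such that the blocks of eight coordinates attached to different sites are independent. Let a superscript $[a]$ denote evaluation on the $a$th copy, and set
\[
\Mc(j,i,i'):=\sup\E\Big[|\Delta_j\Delta_iZ|^{[1]}\,|\Delta_j\Delta_{i'}Z|^{[2]}\,|\Delta_iZ|^{[3]}\,|\Delta_{i'}Z|^{[4]}\Big],
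\]
where the supremum runs over all such couplings.

\begin{theor}\label{th:prod}
Let $Z$ be a function of countably many independent variables, with variance $\sigma^2\in(0,\infty)$.
\begin{enumerate}[(i)]
\item For $p$, $q$ and $C_q$ as in Theorem~\ref{th:main},
\[
W_p(\hat Z,\Nc)\le C_q\Lambda_q^{1/p},\qquad \Lambda_q:=\sigma^{-q}\sum_i\Big(\sum_j\|\Delta_i\Delta_jZ\|_q\Big)^q.
\]
\item $W_2(\hat Z,\Nc)+\dK(\hat Z,\Nc)\lesssim\sigma^{-2}\big(\sum^*\Mc(j,i,i')\big)^{1/2}$.
\end{enumerate}
\end{theor}

For sums, (i) gives the theorem of Rio and Bobkov when $q=p+2$, and a bound of Sakhanenko~\cite{Sak} when $q=p$. The Kolmogorov part of~(ii) uses the argument of Shao and Zhang~\cite{SZ,SZ2}. The constant that we obtain for $3<q<4$ is not uniform as $q\downarrow3$.

\begin{rem}[Optimality]
The $L^{p+2}$ norms in~\eqref{eq:intro} cannot be replaced by $L^s$ norms with $s<p+2$, as Proposition~\ref{prop:incl} will show. The linear growth of the constant is also necessary. Let $Z=n^{-1/2}\sum_{i\le n}\xi_i$, with $\xi_i$ independent standardized Bernoulli variables of parameter $\frac13$. Then $\Lambda_{p+2}^{1/p}\lesssim n^{-1/2}$ uniformly in $p$. For odd $p\ge3$,
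\[
\lim_{n\to\infty}\sqrt n\,\E Z^p=\binom p3\E[\xi_1^3]\,\E[\Nc^{p-3}],\qquad
|\E Z^p|\le p\,W_p(Z,\Nc)\big(\|Z\|_p\vee\|\Nc\|_p\big)^{p-1}.
\]
Since $\|Z\|_p\to\|\Nc\|_p$ and $\|\Nc\|_p^{p-1}\simeq p\,\E[\Nc^{p-3}]$, we get $\liminf_n\sqrt n\,W_p(Z,\Nc)\gtrsim p$.
\end{rem}

Theorem~\ref{th:prod} is proved in Appendix~\ref{app}. We deduce the multiscale statement from it here.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $N_z:=(\lfloor\rho_z\rfloor+1)\one_{X_z\ne X_z'}$. Then $\p[N_z=\ell]=\pi_z(\ell)$ for $\ell\ge1$, and $e_{\ell,z}=1$ on $\{N_z\le\ell\}$. Every difference involving the site $z$ vanishes on $\{N_z=0\}$.

\step1{Proof of (i).}
For $z\ne z'$, let $L:=N_z\vee(N_z\circ s_{z'})$ and $L':=N_{z'}\vee(N_{z'}\circ s_z)$. For $z=z'$, let $L=L':=N_z$. The event $\{L=\ell,\,L'=\ell'\}$ has probability at most $2\pi_{z,z'}(\ell,\ell')$, and on it $\Delta_z\Delta_{z'}Z=\partial_{\ell,z}\partial_{\ell',z'}Z$. Summing over $\ell,\ell'\ge1$ and applying H\"older's inequality, we find $\|\Delta_z\Delta_{z'}Z\|_q^q\le2H_q(z,z')^q$. Theorem~\ref{th:prod}(i) gives the claim.

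\step2{Proof of (ii).}
Fix a triple and a coupling of four copies. For $w\in\{z,z',z''\}$, let $L_w$ be the largest value, over the four copies, of $N_w$ and of $N_w\circ s_{w'}$ with $w'\in\{z,z',z''\}\setminus\{w\}$. This is a maximum of at most $12$ variables distributed as $N_w$. For local radii, the variables $L_w$ at distinct sites are independent. In both cases,
\[
\p[L_z=\ell,\ L_{z'}=\ell',\ L_{z''}=\ell'']\le12^3\,\pi_{z,z',z''}(\ell,\ell',\ell'').
\]
On this event, the four differences in $\Mc(z,z',z'')$ equal the corresponding discrete derivatives. H\"older's inequality and Theorem~\ref{th:prod}(ii) conclude the proof.
\end{proof}

\section{Applications to spatial averages and to the jamming number}\label{sec:appl}

\subsection{Spatial averages}
Let $l=0$, let $A$ be bounded, and set $Z_L:=\int_{Q_L}A$ and $\sigma_L^2:=\Var Z_L$ for $L\ge1$. Suppose that there are $K\ge1$ and $\omega:\R^d\to\R_+$, with $\sum_{x\in\Z^d}\omega(y-x)\le K$ for all $y$, such that
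\begin{equation}\label{eq:omega}
\sum_{\ell,\ell'}\pi_{x,x'}(\ell,\ell')\,\one_{y\in Q_{2\ell+1}(x)\cap Q_{2\ell'+1}(x')}\le\omega(y-x)^q\big(\omega(y-x')+\one_{x=x'}\big)^q.
\end{equation}
We have $|\partial_{\ell,x}\partial_{\ell',x'}Z_L|\lesssim|Q_L\cap Q_{2\ell+1}(x)\cap Q_{2\ell'+1}(x')|$. The choice $\lambda=1$ and Minkowski's inequality thus give
\[
\sum_{x'}H_q(x,x')\lesssim K\int_{Q_L}\omega(y-x)\,dy.
\]
The right-hand side is at most $K^2$, and its sum over $x$ is at most $K^2L^d$. By Theorem~\ref{th:main}(i),
\begin{equation}\label{eq:average}
W_p(\hat Z_L,\Nc)\le C_q(CK^2)^{q/p}\big(\sigma_L^{-q}L^d\big)^{1/p}.
\end{equation}

We apply this to Poisson inclusions. Let $\Ic$ be a union of balls centered at the points of a unit Poisson process, with independent radii of law $\nu$ on $(0,\infty)$, and let $A:=\one_\Ic$.

\begin{prop}\label{prop:incl}
Let $1\le p<\infty$.
\begin{enumerate}[(i)]
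\item If $\nu((r,\infty))\lesssim r^{-\alpha}$ with $\alpha>(p+2)d$, then $W_p(\hat Z_L,\Nc)\lesssim_pL^{-d/2}$.
\item If $\nu((r,\infty))\simeq r^{-\alpha}$ for $r\ge1$, with $(p\vee2)d<\alpha\le(p+2)d$, then
\[
W_p(\hat Z_L,\Nc)=L^{-\frac{\alpha-2d}{2p}+o(1)}\qquad\text{as }L\to\infty.
\]
\end{enumerate}
\end{prop}

For $p=1$ and $\alpha>3d$, the rate in~\cite[Proposition~3.1]{DG} is $L^{-\frac12\min\{\alpha-3d,d\}}$, and it is suggested there that this is optimal. Item~(i) is better when $\alpha<4d$. For $p=1$ it agrees with the third-moment bound for Boolean models in~\cite[Chapter~22]{LP}.

\begin{proof}
We treat the upper and lower bounds in turn.

\step1{Upper bounds.}
Let $v:=\exp(-\int|B_s|\,d\nu(s))$. The covariance of $A(y)$ and $A(0)$ equals
\[
v^2\Big(\exp\int|B_s\cap B_s(y)|\,d\nu(s)-1\Big).
\]
It is nonnegative, bounded below near $0$, and integrable because $\alpha>2d$. Hence $\sigma_L^2\simeq L^d$.

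Let $X_x$ consist of the balls centered in $Q(x)$. The largest radius occurring in $X_x$ or $X_x'$ is a local action radius, with tail $O(r^{-\alpha})$. For $2<q<\alpha/d$, condition~\eqref{eq:omega} therefore holds with $\omega(y)=C(1+|y|)^{-\alpha/q}$. By~\eqref{eq:average},
\[
W_p(\hat Z_L,\Nc)\lesssim_qL^{-d(q-2)/(2p)}.
\]
Take $q=p+2$ for~(i), and let $q\uparrow\alpha/d$ for~(ii).

\step2{Lower bound.}
Let $L$ be large, define $r$ by $|B_r|=L^{d/2}\log^2L$, and let $\Ic_r$ be the union of the balls of radius at most $r$. The covariance formula gives $\Var|\Ic_r\cap S|\lesssim|S|$ for every Borel set $S$, uniformly in $r$. Moreover,
\[
\E|(\Ic\setminus\Ic_r)\cap Q_L|\lesssim L^dr^{d-\alpha}\lesssim L^{d/2}.
\]
With probability $\gtrsim L^dr^{-\alpha}$, and independently of $\Ic_r$, some ball of radius larger than $r$ has its center $x$ in $Q_{L/2}$. Condition on the large balls. By Chebyshev's inequality, with probability at least $\frac12$ we have both
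\[
|\Ic_r\cap Q_L|\ge\E Z_L-CL^{d/2}\qquad\text{and}\qquad|B_r(x)\setminus\Ic_r|\ge\tfrac v2|B_r|.
\]
As $B_r(x)\subset Q_L$, this forces $\hat Z_L\ge1+\log L$. Consequently,
\[
W_p(\hat Z_L,\Nc)^p\ge\p[\hat Z_L\ge1+\log L]-\p[\Nc>\log L]\ge L^{d-\alpha/2-o(1)}.\qedhere
\]
\end{proof}

\subsection{The jamming number}
Translates of a fixed convex body arrive one by one, with independent centers uniform in a cube of side $L$. Each is kept unless it overlaps one kept before. Let $J_L$ be the number kept at saturation. The following estimate has the rate obtained in~\cite[Section~3.2]{DG} for $p=1$.

\begin{theor}
For $L\ge C$ and all $p\ge1$, we have $W_p(\hat J_L,\Nc)\lesssim p^{2d+1}L^{-d/2}$.
\end{theor}

\begin{proof}
Generate the arrivals from a Poisson process in space and time, and let $X_x$ be its restriction to $Q(x)\times\R_+$. On each unit cell, let $A$ be the number of centers kept in that cell. Then $A$ is bounded, it is supported in a cube of side $CL$, and its integral is $J_L$.

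We use two results of Schreiber, Penrose and Yukich~\cite[Theorem~1.1 and Section~3]{SPY}, after translating and dilating the model to match their normalization. First, $\Var J_L\simeq L^d$ for large $L$. Second, the value of $A$ on the cell $y$ is unaffected by changes of the input outside a ball $B_{R_y}(y)$, where $R_y$ has exponential tails uniformly in $y$ and $L$. Thus
\[
\rho_x:=C+\max\{|y-x|:y\in\Z^d,\ |y-x|\le R_y+C\}
\]
is an action radius, and it has exponential tails by a union bound. Since $\pi_{x,x'}\le(\pi_x\pi_{x'})^{1/2}$, condition~\eqref{eq:omega} holds with $\omega(y)=Ce^{-|y|/(Cq)}$ and $K=Cq^d$. For $p\ge2$, apply~\eqref{eq:average} with $q=p+2$. For $p<2$, use $W_p\le W_2$.
\end{proof}

\appendix
\section{Proof for product structures}\label{app}

We begin with a reduction. Enumerate the variables and replace $Z$ by $\E[Z\,|\,X_1,\dots,X_n]$. By Jensen's inequality, this increases neither $\|\Delta_i\Delta_jZ\|_q$ nor $\Mc$. The new variables converge to $Z$ in $L^2$, and the distances to $\Nc$ are lower semicontinuous under weak convergence. So we may assume that there are only $n$ variables. Finiteness of the right-hand side then gives $Z\in L^q$, with $q=4$ in item~(ii), and the right-hand side is continuous in $L^q$. By truncation, we may assume that
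\[
Z=Z(X_1,\dots,X_n)\text{ is bounded},\qquad\E Z=0,\qquad\E Z^2=1.
\]
We fix $q>2$ and write
\[
\Lambda:=\Lambda_q,\qquad\E_j:=\E[\,\cdot\,|\,X_1,\dots,X_j],\qquad\Gc_j:=\sigma(X_i,X_i':i\le j).
\]

\subsection{Reminder on moment inequalities}
For $Y=Y(X)$, let $\Gamma_2(Y)$ and $\Gamma_\infty(Y)$ be the $\ell^2$ and $\ell^\infty$ norms of the sequence $((\Delta_jY)_+)_j$. Besides the Efron--Stein inequality $\Var Y\le\frac12\sum_j\E(\Delta_jY)^2$, we use the following known results. In them, $(y_j)$ is a martingale difference sequence for $(\Gc_j)$.

\begin{prop}\label{prop:tools}\leavevmode
\begin{enumerate}[(a)]
\item \cite[Theorems~2 and~4]{BBLM} For $s\ge2$,
\[
\|(Y-\E Y)_+\|_s\lesssim\sqrt s\,\|\Gamma_2(Y)\|_s,\qquad\|Y-\E Y\|_s\lesssim\sqrt s\,\|\Gamma_2(Y)\|_s+s\|\Gamma_\infty(Y)\|_s.
\]
\item \cite{Bur,Pin} Let $s\ge2$, $a:=\|(\sum_j\E[y_j^2|\Gc_{j-1}])^{1/2}\|_s$ and $b:=\||y|_s\|_s$. Then $\|\sum_jy_j\|_s\simeq_s\||y|_2\|_s\simeq_sa+b$, and $\|\sum_jy_j\|_s\lesssim\sqrt s\,a+sb$.
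\item \cite{Wang} If $s\ge2$ and each $y_j$ is symmetric given $\Gc_{j-1}$, then $\|\sum_jy_j\|_s\lesssim\sqrt s\,\||y|_2\|_s$.
\item \cite{vBE} For $1\le s\le2$, $\E|\sum_jy_j|^s\le2\sum_j\E|y_j|^s$.
\item \cite[Theorem~3.2.7]{HNVW} For $1<s<\infty$, the map $(Y_j)_j\mapsto(\E[Y_j|\Gc_j])_j$ is bounded on $L^s(\ell^q)$, with a norm depending only on $s$ and $q$.
\end{enumerate}
\end{prop}

In~(a), $\Gamma_\infty(Y)$ depends on $X'$ as well as $X$. To obtain this form, condition on $(X,X')$ and apply~\cite{BBLM} to the fair coins that choose between $X_j$ and $X_j'$. Opposite choices give independent copies of $Y$, and $\|Y-\E Y\|_s\le\|Y(X)-Y(X')\|_s$.

\subsection{Two estimates for the monotone coupling}
Decomposing $Y_1$ into martingale differences gives the covariance formula (cf.~\cite{Ch08})
\begin{equation}\label{eq:cov}
\Cov(Y_1,Y_2)=\frac12\sum_i\E[(\Delta_i\E_iY_1)\,\Delta_iY_2].
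\end{equation}
Set $Z^i:=Z(X^i)$, $D_i:=\Delta_iZ$, $G_i:=\Delta_i\E_iZ$ and $\theta_i:=(G_i,D_i)$. Then $G_i=\E[D_i|\Gc_i]$ and $\sum_i\E G_i^2=2$. The map $s_i$ exchanges $Z$ and $Z^i$ and changes the sign of $\theta_i$. For $\varphi:\R^2\to\R$, let
\[
T_\varphi:=\sum_i\E[\varphi(\theta_i)\,|\,X].
\]
The Stein factor $T$ corresponds to $\varphi(a,b)=\frac12ab$, and $\E T=1$ by~\eqref{eq:cov}. For $\e>0$ we also set
\[
\phi_\e(\theta):=|\theta|\big(1\wedge\tfrac{|\theta|}\e\big),\qquad S_\e:=T_{\phi_\e^2},\qquad U_\e:=|T-1|+S_\e.
\]
For $k\in C^1(\R)$, let $r_k(a,b):=k(a)-k(b)-\frac12(a-b)(k'(a)+k'(b))$ be the error in the trapezoid rule. By~\eqref{eq:cov} and the symmetry $s_i$,
\begin{equation}\label{eq:stein}
\E[Zk(Z)-k'(Z)]=\E[(T-1)k'(Z)]+\frac12\sum_i\E[G_i\,r_k(Z,Z^i)].
\end{equation}

Let $F_\eta$ be the distribution function of $Z+\eta\Nc$. On $(0,1)$ with Lebesgue measure, define
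\[
R_\eta:=F_\eta^{-1}-\sqrt{1+\eta^2}\,\Phi^{-1},\qquad R:=R_0.
\]
The monotone coupling is optimal for every $s\ge1$, so
\begin{equation}\label{eq:smooth}
W_s(Z,\Nc)=\|R\|_s,\qquad\|R-R_\eta\|_s\le2\eta\|\Nc\|_s\lesssim\eta\sqrt s.
\end{equation}
From now on, $\e$ and $\eta$ are always related by $\e=\eta/\sqrt q$. We set $\Xi:=e^{2|\Nc|/\sqrt q}$, so that $\|\Xi\|_q\lesssim1$. For a Borel function $g$ of polynomial growth, let
\begin{equation}\label{eq:kK}
k(a):=\E[g(a+\eta\Nc)],\qquad K(a):=\E[|g(a+\eta\Nc)|\,\Xi].
\end{equation}
Differentiating $k(a+\eta u)=\E[g(a+\eta\Nc)e^{u\Nc-u^2/2}]$ in $u$, for $|u|\le q^{-1/2}$, gives
\begin{equation}\label{eq:hermite}
\e^m|k^{(m)}(b)|\lesssim K(a)\qquad\text{for }0\le m\le3\text{ and }|a-b|\le\e.
\end{equation}

The first estimate follows the scheme of~\cite{Bon,FK}.

\begin{lem}\label{lem:flow}
Let $w_\eta(u):=\E[\eta Z-\Nc\,|\,Z+\eta\Nc=F_\eta^{-1}(u)]$. For $\eta_0>0$,
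\begin{equation}\label{eq:flow}
|R_{\eta_0}|\le\int_{\eta_0}^\infty|w_\eta|\,\frac{d\eta}{1+\eta^2}.
\end{equation}
For bounded $\zeta$ on $(0,1)$, let $g:=\zeta\circ F_\eta$, and let $k,K$ be given by~\eqref{eq:kK}. Then $g(Z+\eta\Nc)$ has the law of $\zeta$, and
\begin{equation}\label{eq:w}
\Big|\int_0^1w_\eta\zeta\Big|\lesssim|\Cov(T,\eta k'(Z))|+\sqrt q\,\E[S_\e K(Z)]\lesssim\sqrt q\,\E\big[U_\e\,\Xi\,|g(Z+\eta\Nc)|\big].
\end{equation}
\end{lem}

\begin{proof}
Implicit differentiation gives $\partial_\eta F_\eta^{-1}(u)=\E[\Nc\,|\,Z+\eta\Nc=F_\eta^{-1}(u)]$. Hence
\[
\partial_\eta\big((1+\eta^2)^{-1/2}R_\eta\big)=-(1+\eta^2)^{-3/2}w_\eta.
\]
As $Z$ is bounded, $(1+\eta^2)^{-1/2}R_\eta\to0$ pointwise when $\eta\to\infty$, and~\eqref{eq:flow} follows.

Next, $\int w_\eta\zeta=\eta\,\E[Zk(Z)-k'(Z)]$. If $|a-b|\le\e$, we use $|r_k(a,b)|\le|a-b|^3\sup_{[a,b]}|k'''|$. Otherwise we bound the terms of $r_k$ separately. In both cases~\eqref{eq:hermite} yields
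\[
|r_k(a,b)|\lesssim\frac{|a-b|}\e\Big(1\wedge\frac{|a-b|^2}{\e^2}\Big)\big(K(a)+K(b)\big).
\]
Insert this into~\eqref{eq:stein}, and use $s_i$ to replace $K(Z^i)$ by $K(Z)$. This proves the first inequality in~\eqref{eq:w}. The second follows from $\eta|k'|\lesssim\sqrt q\,K$.
\end{proof}

The second estimate bounds $q$ moments of the displacement by only $q/2$ moments of $U_\e$. Its first step is a one-dimensional form of the argument of~\cite{Ch12}.

\begin{lem}\label{lem:large}
Let $M\ge0$, $\eta>0$, $Y:=Z+\eta\Nc$, and $P:=(|R_\eta(F_\eta(Y))|-M)_+$. Then
\[
\E P^q+M\,\E P^{q-1}\le Cq\,\E[U_\e\,\Xi\,P^{q-2}]+(Cq)^q\Lambda.
\]
\end{lem}

\begin{proof}
Let $v:=1+\eta^2$, $\psi:=\sqrt v\,\Phi^{-1}\circ F_\eta$ and $\xi(y):=y-\psi(y)$. Thus $P=P(Y)$ with $P(y):=(|\xi(y)|-M)_+$. The map $\psi$ is smooth, $\psi'>0$, and $\psi(y)-\sqrt v\,y/\eta$ is bounded.

\step1{Reduction to the Stein identity.}
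Let $\tau(y):=F_\eta'(y)^{-1}\int_y^\infty x\,dF_\eta(x)\ge0$. With all functions evaluated at $Y$,
\[
\E[Yf]=\E[\tau f'],\qquad\E[\psi f]=v\,\E[f'/\psi'].
\]
By Tonelli's theorem, these identities hold for nondecreasing locally Lipschitz $f$ of polynomial growth. They extend to differences of such functions, which covers both uses below. Take $f=h\circ\xi$ with $h(x):=\sgn(x)(|x|-M)_+^{q-1}$. Since
\[
(1-\psi')(\tau-v/\psi')\le(\sqrt\tau-\sqrt v)^2\le|\tau-v|,
\]
we get $\E[\xi h(\xi)]\le\E[h'(\xi)|\tau-v|]$. Let $g$ be a primitive of $h'(\xi)\sgn(\tau-v)$, and define $k$ by~\eqref{eq:kK}. Then $|g'|\le qP^{q-2}$, and Gaussian integration by parts gives
\begin{equation}\label{eq:large1}
\E P^q+M\,\E P^{q-1}\le\E[Yg(Y)-vg'(Y)]=\E[Zk(Z)-k'(Z)].
\end{equation}

\step2{The trapezoid error.}
Since $\psi$ is increasing, for $y_1\le y\le y_2$ we have
\[
\xi(y_2)-(y_2-y_1)\le\xi(y)\le\xi(y_1)+(y_2-y_1).
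\]
Thus $P(y)\le\max\{P(y_1),P(y_2)\}+y_2-y_1$. For $|a-b|>\e$, combine this with $|r_k(a,b)|\le2|a-b|\sup_{[a,b]}|k'|$. For $|a-b|\le\e$, bound $k'''$ by applying~\eqref{eq:hermite} to $g'$. We obtain
\[
|r_k(a,b)|\lesssim q|a-b|\Big(1\wedge\frac{|a-b|^2}{\e^2}\Big)\sum_{c\in\{a,b\}}\E\Big[\Xi\,\big(P(c+\eta\Nc)+|a-b|\big)^{q-2}\Big].
\]
Insert this into~\eqref{eq:stein} and~\eqref{eq:large1}, and use the symmetry $s_i$. The lemma then follows from
\[
(P+|D_i|)^{q-2}\le eP^{q-2}+((q+1)|D_i|)^{q-2},\qquad\sum_i\E[|G_i||D_i|^{q-1}]\le\Lambda.\qedhere
\]
\end{proof}

\subsection{Fluctuations of the Stein factor}
Set $b_{ij}:=\|\Delta_i\Delta_jZ\|_q$ and $c_i:=\sum_jb_{ij}$, so that $\Lambda=\sum_ic_i^q$. Define $r$ and $\delta$ by
\[
\frac1r=\frac12-\frac1q,\qquad\delta:=\Lambda^{1/(q-2)},\qquad\text{so that}\quad\Lambda^{1/q}=\delta^{2/r}.
\]
The inequalities of Jensen and Young and the symmetry of $(b_{ij})$ give
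\begin{equation}\label{eq:row}
\sum_i\Big(\sum_jb_{ij}c_j\Big)^{q/2}\le\sum_{i,j}b_{ij}c_i^{q/2-1}c_j^{q/2}\le\Lambda.
\end{equation}
This has the following consequence. If $B_{ij}\ge0$ are random variables with $\|B_{ij}\|_q\le2b_{ij}$, there is a random variable $H$ such that
\begin{equation}\label{eq:schur}
\|H\|_q\le2\Lambda^{1/q},\qquad\Big(\sum_j\Big(\sum_iB_{ij}v_i\Big)^2\Big)^{1/2}\le H|v|_r\quad\text{for all }v\in\R_+^n.
\end{equation}
Indeed, set $H_i^2:=\sum_{j,i'}B_{ij}B_{i'j}$. By the Cauchy--Schwarz inequality, $\sum_j(\sum_iB_{ij}v_i)^2\le\sum_iH_i^2v_i^2$. As $\|H_i\|_q^2\le4\sum_jb_{ij}c_j$, we may take $H:=|(H_i)_i|_q$.

We regard $\theta_i=\theta_i(X,X_i')$ as a function of two arguments. With $\mu_i$ the law of $X_i$, we choose
\[
B_{ij}:=\Big(\int|\theta_i(X,a)-\theta_i(X^j,a)|^2\,d\mu_i(a)\Big)^{1/2}.
\]
This is invariant under $s_j$. For $j\ne i$, the difference under the integral is $(\Delta_j\Delta_i\E_iZ,\Delta_j\Delta_iZ)$ with $X_i'=a$. For $j=i$ it is $\theta_i$. Hence $\|B_{ij}\|_q\le2b_{ij}$ by Jensen's inequality.

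Call $\varphi$ \emph{quadratic} if $|\varphi(\theta)-\varphi(\theta')|\lesssim(|\theta|+|\theta'|)|\theta-\theta'|$. This applies to $T$, and to $S_\e$ uniformly in $\e$ because $\phi_\e$ is $2$-Lipschitz. For such $\varphi$ we have $\|\Delta_jT_\varphi\|_{q/2}\lesssim\sum_ib_{ij}c_i$, so~\eqref{eq:row} gives
\begin{equation}\label{eq:incr}
\Big(\sum_j\|\Delta_jT_\varphi\|_{q/2}^{q/2}\Big)^{2/q}\lesssim\Lambda^{2/q}.
\end{equation}

The next lemma is a discrete Gagliardo--Nirenberg inequality. It spares us any assumption on the size of $\sum_i\E D_i^2$.

\begin{lem}\label{lem:GN}
If $q\ge4$, then $\sum_i\E|\theta_i|^4\lesssim\delta^2$.
\end{lem}

\begin{proof}
Let $f(a):=a(a^2\wedge\delta^2)$, $J:=\sum_i\E[D_if(D_i)]$ and $Y:=\sum_i\E[f(D_i)|X]$. Since $f$ is odd, the symmetry $s_i$ gives $J=2\E[ZY]\le2(\Var Y)^{1/2}$. Set $v_i:=\E[(D_i^2\wedge\delta^2)^2|X]^{1/2}$. Then
\[
v_i\le\delta^2,\qquad\sum_i\E v_i^2\le J,\qquad|\Delta_jY|\le3\sum_iB_{ij}\big(v_i(X)+v_i(X^j)\big).
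\]
By the Efron--Stein inequality, the symmetry $s_j$, and~\eqref{eq:schur},
\[
J\lesssim\|H\|_q\Big(\sum_i\E v_i^r\Big)^{1/r}\lesssim\delta^{2/r}(\delta^{2r-4}J)^{1/r}=(\delta^2)^{1-1/r}J^{1/r}.
\]
As $r\ge2$, this means $J\lesssim\delta^2$. Finally, $\sum_i\E D_i^4\le J+\delta^{4-q}\Lambda=J+\delta^2$, and $\E G_i^4\le\E D_i^4$.
\end{proof}

\begin{lem}\label{lem:split}
Let $q\ge4$ and $\e\ge\delta$. Then $U_\e\le U'+U''$ for nonnegative functions $U',U''$ of $X$ with
\[
\|U'\|_q\lesssim\sqrt q\,\delta+\delta^2/\e^2,\qquad\|U''\|_{q/2}\lesssim q\Lambda^{2/q}.
\]
Moreover, $\|Z\|_q\lesssim\sqrt q+q\Lambda^{1/q}$.
\end{lem}

\begin{proof}
Set $\alpha:=\sqrt q\,\delta$, $\beta:=q\Lambda^{2/q}$ and $t:=\alpha^2/\beta$. Say that $Y$ \emph{splits} if $|Y|\le Y_1+Y_2$ with $Y_1,Y_2\ge0$, $\|Y_1\|_q\lesssim\alpha$ and $\|Y_2\|_{q/2}\lesssim\beta$. This property is preserved by addition and by conditional expectation. Lemma~\ref{lem:GN} gives $\E S_\e\lesssim\delta^2/\e^2$. For the first assertion it therefore suffices to show that $S_\e-\E S_\e$ and $T-1$ split.

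Let $\phi$ be either $\phi_\e$ or the map $(a,b)\mapsto|a|$, and set $u_i:=\E[\phi(\theta_i)^2|X]^{1/2}$. In both cases $|\Delta_ju_i|\le2B_{ij}$.

\step1{The variable $\sqrt q\,H|u|_r$ splits whenever $\|H\|_q\le2\Lambda^{1/q}$.}
As $2<r\le4$ and $\e\ge\delta$, we have
\[
\phi_\e(\theta_i)^r\le\delta^{r-4}|\theta_i|^4,\qquad|G_i|^r\le\delta^{r-2}G_i^2+\delta^{r-4}G_i^4.
\]
By Lemma~\ref{lem:GN} and $\sum_i\E G_i^2=2$, it follows that $\E|u|_r\lesssim\delta^{1-2/r}$ for both choices of $\phi$.

For $s\in\{2,r\}$, choose $v=v(X)\in\R_+^n$ with $|v|_{s'}\le1$ and $\sum_iv_iu_i=|u|_s$. Then $\Delta_j|u|_s\le2\sum_iB_{ij}v_i$ and $|v|_r\le1$. By~\eqref{eq:schur} and Proposition~\ref{prop:tools}(a),
\begin{equation}\label{eq:norm}
\big\|(|u|_s-\E|u|_s)_+\big\|_q\lesssim\sqrt q\,\Lambda^{1/q}.
\end{equation}
The claim follows with $Y_1:=\sqrt q\,H\,\E|u|_r$ and $Y_2:=\sqrt q\,H(|u|_r-\E|u|_r)_+$.

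For the second choice of $\phi$, we have $\E|u|_2\le\sqrt2$, and $u_j^2$ dominates the conditional variance of $(\E_j-\E_{j-1})Z$. Proposition~\ref{prop:tools}(b) and~\eqref{eq:norm} with $s=2$ thus give the bound on $\|Z\|_q$.

\step2{For $V:=|u|_2^2=T_{\phi^2}$, the variable $V-\E V$ splits.}
By convexity, $\Delta_jV\le4\sum_iB_{ij}u_i$. Hence $\sqrt q\,\Gamma_2(V)$ splits, by~\eqref{eq:schur} and Step~1. Also $q\|\Gamma_\infty(V)\|_{q/2}\lesssim\beta$ by~\eqref{eq:incr}. Let $m$ be a median of $V$, and set
\[
Y:=\int_0^{V-m}(|y|\wedge t)\,dy,\qquad L:=\big(|V-m|+\Gamma_\infty(V)\big)\wedge t.
\]
Then $(\Delta_jY)_+\le L(\Delta_jV)_+$ and $L^2\le4|Y|+2t\Gamma_\infty(V)$. Since $0$ is a median of $Y$, we have $\|Y\|_{q/2}\le3\|Y-\E Y\|_{q/2}$. Proposition~\ref{prop:tools}(a) with $s=q/2$ yields
\begin{align*}
\|Y\|_{q/2}&\lesssim\sqrt q\,\|L\Gamma_2(V)\|_{q/2}+qt\|\Gamma_\infty(V)\|_{q/2}\\
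&\lesssim\alpha\|L\|_q+t\beta\ \lesssim\ \alpha\big(\|Y\|_{q/2}+\alpha^2\big)^{1/2}+\alpha^2.
\end{align*}
Thus $\|Y\|_{q/2}\lesssim\alpha^2$. As $|V-m|\le\sqrt{2|Y|}+2|Y|/t$, the variable $V-m$ splits, and so does $V-\E V$. This settles the case of $S_\e$.

\step3{The variable $T-1$ splits.}
Take the second choice of $\phi$, so that $V=\sum_i\E[G_i^2|X]$ and $\E V=2$. By Step~2, it remains to treat
\[
2T-V=\sum_i\E[G_i(D_i-G_i)|X].
\]
For fixed $a$, we have $G_i(\cdot,a)=\E_iD_i(\cdot,a)$, hence $(D_i-G_i)(\cdot,a)=\sum_{j>i}(\E_j-\E_{j-1})D_i(\cdot,a)$. Since $(\E_j-\E_{j-1})Y=\E[\Delta_j\E_jY|X]$ for any $Y$, we obtain
\[
2T-V=\E\Big[\sum_jy_j\,\Big|\,X\Big],\qquad y_j:=\sum_{i<j}\int G_i(X,a)\,\Delta_j\E_jD_i(\cdot,a)\,d\mu_i(a).
\]
Each $y_j$ is $\Gc_j$-measurable and changes sign under $s_j$. By the Cauchy--Schwarz inequality, $|y_j|\le\sum_i\tilde B_{ij}u_i$ with $\|\tilde B_{ij}\|_q\le b_{ij}$. Set $\Sigma_j:=(q\sum_{i\le j}y_i^2)^{1/2}$. By~\eqref{eq:schur} and Step~1, $\Sigma_n$ splits, say $\Sigma_n\le Y_1+Y_2$.

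As $\Sigma_j$ is invariant under $s_j$, both $(y_j\one_{\Sigma_j\le t})_j$ and $(y_j\one_{\Sigma_j>t})_j$ are conditionally symmetric martingale difference sequences. Proposition~\ref{prop:tools}(c) gives
\begin{align*}
\Big\|\sum_jy_j\one_{\Sigma_j\le t}\Big\|_q&\lesssim\|\Sigma_n\wedge t\|_q\le\big\|Y_1+\sqrt{tY_2}\big\|_q\lesssim\alpha,\\
\Big\|\sum_jy_j\one_{\Sigma_j>t}\Big\|_{q/2}&\lesssim\|\Sigma_n\one_{\Sigma_n>t}\|_{q/2}\le\big\|4Y_1^2/t+2Y_2\big\|_{q/2}\lesssim\beta.
\end{align*}
Hence $\sum_jy_j$ splits, and so does $2T-V$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{th:prod}(i)]
The map $p\mapsto\log\|R\|_p^p$ is convex. It therefore suffices to treat the endpoints $p=\max\{1,q-2\}$ and $p=q$. Steps~1--3 deal with $q\ge4$. There we set $p:=q-2$ and $M:=\sqrt q+q\delta$, and we use freely that $\Lambda=\delta^p$ and $q\le2^p$.

\step1{Large displacements.}
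Choose $\eta^2=M\delta$. Then $\e^2=M\delta/q\ge\max\{\delta^2,\delta/\sqrt q\}$, so Lemma~\ref{lem:split} applies and gives $\|U'\|_q\lesssim\sqrt q\,\delta\le M\delta$. Since $\Xi$ is independent of $X$, Lemma~\ref{lem:large} and H\"older's inequality yield
\[
\|P\|_q^q+M\|P\|_{q-1}^{q-1}\le CqM\delta\|P\|_{q-1}^{q-2}+Cq^2\Lambda^{2/q}\|P\|_q^{q-2}+(Cq)^q\Lambda.
\]
By Young's inequality and $q\delta\le M$,
\begin{equation}\label{eq:P}
\|P\|_q^q\le M(Cq\delta)^{q-1}+(Cq)^q\Lambda\le M^2(Cq)^p\Lambda.
\end{equation}
In particular, $\|(|R_\eta|-2M)_+\|_p^p\le M^{-2}\|P\|_q^q\le(Cq\delta)^p$. Furthermore, by~\eqref{eq:smooth},
\begin{equation}\label{eq:P2}
\big\|(|R-R_\eta|-M)_+\big\|_q\le M^{-1}\|R-R_\eta\|_{2q}^2\lesssim q\delta.
\end{equation}
Together these give $\|(|R|-3M)_+\|_p\lesssim q\delta$.

\step2{Small displacements.}
We claim that
\begin{equation}\label{eq:small}
J:=\int_0^1|R|^p\one_{|R|\le6M}\le(Cq\delta)^p.
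\end{equation}
This is clear if $\sqrt q\,\delta\ge1$, so we may assume $M\le2\sqrt q$. The function $\zeta:=|R|^{p-1}\one_{|R|\le6M}$ satisfies
\[
\int_0^1|R|\zeta=J,\qquad\|\zeta\|_{p'}=J^{1-1/p},\qquad\|\zeta\|_{q/p}\le(6M)^{(p-2)/q}J^{p/q},
\]
and $q/p$ is conjugate to $q/2$. For $\eta\ge\eta_0:=\sqrt q\,\delta$, apply~\eqref{eq:w} to $\zeta\sgn(w_\eta)$ and use Lemma~\ref{lem:split}. This gives
\[
\int_0^1|w_\eta|\zeta\lesssim\big(q\delta+q^{3/2}\delta^2\eta^{-2}\big)\|\zeta\|_{p'}+q^{3/2}\Lambda^{2/q}\|\zeta\|_{q/p}.
\]
By~\eqref{eq:smooth} and~\eqref{eq:flow}, we deduce
\[
J\lesssim q\delta\,J^{1-1/p}+q^{3/2}\Lambda^{2/q}M^{(p-2)/q}J^{p/q}.
\]
Therefore $J\le(Cq\delta)^p+C^qq^{3q/4}q^{(p-2)/4}\Lambda$. The total exponent of $q$ in the last term is $p+1$, and~\eqref{eq:small} follows.

\step3{The two endpoints for $q\ge4$.}
We have $|R|\le|R|\one_{|R|\le6M}+2(|R|-3M)_+$. Steps~1 and~2 thus give $\|R\|_p\lesssim q\delta=q\Lambda^{1/p}$.

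If $\Lambda\le1$, then $M\le2q$ and $\delta\le\Lambda^{1/q}$. The same decomposition and~\eqref{eq:P}--\eqref{eq:small} give
\[
\|R\|_q\lesssim(M^2J)^{1/q}+\|P\|_q+q\delta\lesssim q\Lambda^{1/q}.
\]
If $\Lambda>1$, then $\|R\|_q\le\|Z\|_q+\|\Nc\|_q\lesssim q\Lambda^{1/q}$ by Lemma~\ref{lem:split}.

\step4{The endpoint $p=q$ for $2<q<4$.}
In this range $1\wedge x^2\le|x|^{q-2}$, hence
\begin{equation}\label{eq:mean}
\E S_\e\lesssim\e^{2-q}\Lambda.
\end{equation}
By Proposition~\ref{prop:tools}(d) and~\eqref{eq:incr}, $\|T_\varphi-\E T_\varphi\|_{q/2}\lesssim\Lambda^{2/q}$ for quadratic $\varphi$. For $\e=\Lambda^{1/q}$ we thus have $\|U_\e\|_{q/2}\lesssim\Lambda^{2/q}$. Lemma~\ref{lem:large} with $M=0$ gives $\|R_\eta\|_q\lesssim\Lambda^{1/q}$, and~\eqref{eq:smooth} gives the same bound for $R$.

\step5{The endpoint $p=1$ for $2<q\le3$.}
By Stein's method~\cite[Lemma~2.4]{CGS}, it suffices to bound~\eqref{eq:stein} when $|k'|\le1$ and $|k''|\le2$. Then $|k'(a)-k'(b)|\le2|a-b|^{q-2}$ and $|r_k(a,b)|\le2|a-b|^{q-1}$. By~\eqref{eq:cov} and~\eqref{eq:incr},
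\[
|\E[Zk(Z)-k'(Z)]|\le\sum_j\|\Delta_jT\|_{q/2}\|D_j\|_q^{q-2}+\sum_i\E[|G_i||D_i|^{q-1}]\lesssim\Lambda.
\]

\step6{The endpoint $p=q-2$ for $3<q<4$.}
Here $1<p<2$, and constants may depend on $q$. We use the first inequality in~\eqref{eq:w}, with $\|\zeta\|_{p'}\le1$. Let $f$ be $\eta k'$ or $K$, and set $K^*(a):=\E[|g(a+\eta\Nc)|e^{4|\Nc|}]$. Then
\[
\|K^*(Z)\|_{p'}\lesssim1,\qquad|f|\lesssim K^*,\qquad|f(a)-f(b)|\lesssim\eta^{-1}|a-b|\big(K^*(a)+K^*(b)\big).
\]
The last bound follows by differentiating the kernel if $|a-b|\le\eta$, and from the second bound otherwise. With $\vartheta:=\frac2p-1\in(0,1)$, we claim that for quadratic $\varphi$,
\begin{equation}\label{eq:claim}
|\Cov(T_\varphi,f(Z))|\lesssim\delta\eta^{-\vartheta}.
\end{equation}

Let $y_j:=\Delta_j\E_jf(Z)=\E[\Delta_jf(Z)|\Gc_j]$. The conditional variance and the $L^{p'}$ norm of $y_j$ are at most twice those of $(\E_j-\E_{j-1})f(Z)$. As $p'>2$, Proposition~\ref{prop:tools}(b) gives $\||y|_2\|_{p'}\lesssim1$. We also have
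\[
|y_j|\lesssim a_j+a_j\circ s_j,\qquad a_j:=\eta^{-1}\E\big[|D_j|K^*(Z)\,\big|\,\Gc_j\big].
\]
With $\frac1s:=\frac1{p'}+\frac1q<1$, Proposition~\ref{prop:tools}(e) gives $\||a|_q\|_s\lesssim\eta^{-1}\Lambda^{1/q}$. The exponent $m:=q/p$ satisfies
\[
\frac1m=\frac{1-\vartheta}2+\frac\vartheta q=\frac{1-\vartheta}{p'}+\frac\vartheta s.
\]
Since $|y_j|$ is invariant under $s_j$, two applications of H\"older's inequality yield
\begin{align*}
\Big(\sum_j\E|y_j|^m\Big)^{1/m}&\lesssim\Big(\sum_j\E\big[|y_j|^{m(1-\vartheta)}a_j^{m\vartheta}\big]\Big)^{1/m}\\
&\le\||y|_2\|_{p'}^{1-\vartheta}\,\||a|_q\|_s^\vartheta\ \lesssim\ \eta^{-\vartheta}\Lambda^{\vartheta/q}.
\end{align*}
Now $m$ is conjugate to $q/2$, and $(2+\vartheta)/q=1/p$. Hence~\eqref{eq:claim} follows from~\eqref{eq:cov} and~\eqref{eq:incr}.

By duality, \eqref{eq:w}, \eqref{eq:mean} and~\eqref{eq:claim} give $\|w_\eta\|_p\lesssim\delta\eta^{-\vartheta}+\delta^p\eta^{-p}$. Using~\eqref{eq:smooth} and~\eqref{eq:flow} with $\eta_0=\delta$, we conclude that $\|R\|_p\lesssim\delta$.
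\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:prod}(ii)]
Let $q=4$ and $\kappa^2:=\sum^*\Mc(j,i,i')$. The diagonal terms give $\sum_i\E|\theta_i|^4\lesssim\kappa^2$. For quadratic $\varphi$,
\[
|\Delta_jT_\varphi|\lesssim\sum_i\int|\theta_i(X,a)-\theta_i(X^j,a)|\,\big(|\theta_i(X,a)|+|\theta_i(X^j,a)|\big)\,d\mu_i(a).
\]
Square this, separating the term $i=j$ from the rest by $(x+y)^2\le2x^2+2y^2$, and take expectations. Represent the integrals, and the conditional expectations that define $G_i$, by further independent copies of $X$. Every resulting term is bounded by the expectation of a product of four differences as in the definition of $\Mc$. Their configurations are chosen site by site, deterministically, from independent copies of $X$, so they form a coupling of the required kind. The Efron--Stein inequality therefore gives
\begin{equation}\label{eq:var}
\Var T_\varphi\lesssim\kappa^2.
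\end{equation}
Hence $\|U_\e\|_2\lesssim\kappa+\kappa^2/\e^2$. Lemma~\ref{lem:flow} and~\eqref{eq:smooth}, with $\eta_0=\kappa$, yield $W_2(Z,\Nc)\lesssim\kappa$.

For the Kolmogorov distance we argue as in~\cite{SZ}. Let $k$ be the bounded solution of $k'(a)-ak(a)=\one_{a\le x}-\Phi(x)$. By~\cite[Lemma~2.3]{CGS}, $|k'|\le1$, and $k'=f_1-f_2$ with $f_1,f_2$ nondecreasing and bounded by $2$. With $f:=f_1+f_2$, we have
\[
|k(Z)-k(Z^i)-D_ik'(Z)|\le D_i\big(f(Z)-f(Z^i)\big).
\]
By~\eqref{eq:cov} and the symmetry $s_i$,
\[
|\p[Z\le x]-\Phi(x)|\le\E|T-1|+\E[f(Z)T_\varphi],\qquad\varphi(a,b):=|a|b.
\]
This $\varphi$ is quadratic and odd, so $\E T_\varphi=0$. By~\eqref{eq:var}, the right-hand side is $O(\kappa)$.
\end{proof}

\end{document}
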